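\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Permutation Removal under the Earth Mover's Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
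Let $\delta_\sigma(\eps)$ be the least density of copies of a pattern $\sigma\in S_k$ in a long permutation that is $\eps$-far from being $\sigma$-free under the earth mover's distance. We determine the exponent of $\eps$ in $\delta_\sigma(\eps)$ for almost every pattern. It is governed by the twin pairs of $\sigma$, that is, by adjacent entries with consecutive values.

If $\sigma$ does not have both an increasing and a decreasing twin pair, then $\delta_\sigma(\eps)=\Theta(\eps^k)$, with exactly six exceptions: the order is $\eps$ for $(12)$ and $(21)$, and $\eps^2/\log(1/\eps)$ for $(132),(213),(231),(312)$. For almost every pattern with twin pairs of both kinds, $\delta_\sigma(\eps)=\eps^{k+\tau/2+o(1)}$, where $\tau$ is the number of twin pairs. The largest exponent among patterns of length $k$ is $3k/2-O(1)$.
\end{abstract}

\section{Introduction}

By the graph removal lemma, an $n$-vertex graph that cannot be made $F$-free by changing $\eps n^2$ pairs contains at least $\delta_F(\eps)n^{|V(F)|}$ copies of $F$. The triangle case goes back to Ruzsa and Szemer\'edi~\cite{RS}. The order of $\delta_F$ is still poorly understood. Alon~\cite{Alon} showed that it is polynomial precisely for bipartite $F$, and for the triangle the known lower and upper bounds on $1/\delta_F$ are quasi-polynomial and of tower type; see the survey~\cite{GS}.

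For permutations there is one such problem for each metric. After early work of Cooper~\cite{Cooper}, removal lemmas were proved by Hoppen, Kohayakawa, Moreira and Sampaio~\cite{HKMS} for the rectangular distance, and by Klimo\v{s}ov\'a and Kr\'al'~\cite{KK} for Kendall's tau distance. Fox and Wei~\cite{FWsoda} announced a polynomial bound in the latter setting, and Garbe, Hladk\'y, Kun and Pek\'arkov\'a~\cite{GHKP} found a short proof by compactness.

This paper concerns the earth mover's distance
\[
\rho_{\mathrm{EMD}}(\pi,\pi')=\binom n2^{-1}\min_{\phi\in S_n}\sum_{i=1}^n\bigl(|i-\phi(i)|+|\pi(i)-\pi'(\phi(i))|\bigr),
\]
which Fox and Wei~\cite{FW} brought into permutation testing. We call $\pi\in S_n$ \emph{$\eps$-far} if its distance from every $\sigma$-free permutation of length $n$ is at least $\eps$. Writing $N_\sigma(\pi)$ for the number of copies of $\sigma\in S_k$ in $\pi$, the best constant in the removal lemma is
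\[
\delta_\sigma(\eps)=\liminf_{n\to\infty}\,n^{-k}\min\{N_\sigma(\pi):\pi\in S_n\text{ is $\eps$-far}\}.
\]
Fox and Wei~\cite{FW} gave a two-sided tester with $O(\eps^{-1}\log^2(1/\eps))$ samples. Their one-sided tester uses about $\eps^{-8}$ samples times a blow-up parameter, which yields $\delta_\sigma(\eps)\ge\eps^{8k+o(1)}$ when that parameter is bounded. Le, Shi and Wei~\cite{LSW} recently settled the removal problem for the $L_\infty$ version of this metric, where the six patterns in
\[
\cE=\{(12),(21),(132),(213),(231),(312)\}
\]
behave differently from all others. They point out that the sharp dependence on $\eps$ for the earth mover's distance itself is open.

\subsection{Our result}

Entries $\sigma(i),\sigma(i+1)$ form an \emph{increasing twin pair} if $\sigma(i+1)=\sigma(i)+1$, and a \emph{decreasing twin pair} if $\sigma(i+1)=\sigma(i)-1$. Let $\tau=\tau(\sigma)$ be the total number of twin pairs. We call $\sigma$ \emph{mixed} if it has twin pairs of both kinds, and \emph{unmixed} otherwise. Monotone patterns, simple patterns and patterns of length at most three are unmixed, and so are about $60\%$ of long patterns.

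Throughout, $k\ge2$ and $\eps$ is sufficiently small in terms of $\sigma$. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $\sigma$.

\begin{theorem}\label{thm:unmixed}
For every unmixed $\sigma\in S_k$,
\[
\delta_\sigma(\eps)\asymp
\begin{cases}
\eps,&\sigma\in\{(12),(21)\},\\
\eps^2/\log(1/\eps),&\sigma\in\{(132),(213),(231),(312)\},\\
\eps^k,&\sigma\notin\cE.
\end{cases}
\]
\end{theorem}

One might expect the exponent $k$ for mixed patterns as well. In fact it is almost always larger.

\begin{theorem}\label{thm:mixed}
With the exception of $o(k!)$ patterns, every mixed $\sigma\in S_k$ satisfies
\[
\frac{\eps^{k+\tau/2}}{\log^C(1/\eps)}\lesssim\delta_\sigma(\eps)\lesssim\eps^{k+\tau/2}.
\]
\end{theorem}

The two bounds hold under explicit conditions on $\sigma$, given in Definitions~\ref{def:scattered} and~\ref{def:generic}. We also determine the worst case.

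\begin{theorem}\label{thm:worst}
Every $\sigma\in S_k$ satisfies
\[
\delta_\sigma(\eps)\gtrsim\frac{\eps^{\min\{k+\tau,\;3k/2\}}}{\log^C(1/\eps)},
\]
and in every sufficiently long $\eps$-far permutation, a random set of $\eps^{-3/2}\log^7(1/\eps)$ entries contains a $\sigma$-copy with probability at least $2/3$.

Conversely, there is an absolute constant $m_0$ such that for each $k\ge m_0+2$, some $\sigma\in S_k$ has $\delta_\sigma(\eps)\lesssim\eps^{(3k-m_0)/2}$, and for this $\sigma$ the sample must have size $\gtrsim\eps^{-3/2+1/(2(k-m_0))}$.
\end{theorem}

The numbers of increasing and of decreasing twin pairs in a uniformly random pattern converge to independent Poisson variables of mean one. This is a classical factorial moment computation; see~\cite{Kap}. Theorems~\ref{thm:unmixed} and~\ref{thm:mixed} therefore have the following consequence.

\begin{corollary}
For all but $o(k!)$ patterns $\sigma\in S_k$, the limit $\alpha(\sigma)=\lim_{\eps\to0}\log\delta_\sigma(\eps)/\log\eps$ exists. For uniformly random $\sigma$, as $k\to\infty$, the difference $\alpha(\sigma)-k$ converges in distribution to $\frac12(X+Y)\mathbf 1_{XY>0}$, where $X,Y$ are independent Poisson variables of mean one.
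\end{corollary}

Two questions remain. We do not determine the exponent of the exceptional mixed patterns, which include short ones such as $(1243)$. We also do not know whether the logarithmic factor in Theorem~\ref{thm:mixed} is needed.

\subsection{Proof ideas and challenges}

To repair a permutation with few copies, we move its entries to a small set of points and replace each of these points by a monotone run. Approximation by such blow-ups, together with the Marcus--Tardos theorem, is the approach of Fox and Wei~\cite{FW}. If $\sigma$ has no increasing twin pair, then increasing runs create no new copies. In that case we choose the points greedily from a random sequence and analyze each distance scale at its own stopping time. This loses only a constant factor. The matching construction is a blow-up of the single-copy permutation of~\cite{LSW}. For $(132)$ a different argument is needed: we encode points as intervals and shorten them until no two cross.

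For a mixed pattern, either orientation of a run may create a copy, and this is a real obstacle. Consider a set of mass $\eps$ arranged as a decreasing sequence of $\eps^{-1/2}$ short increasing runs. It can supply an increasing twin pair of $\sigma$, but only an $\eps^{1/2}$ fraction of its pairs do so. It would be cheap to make the whole set decreasing. We prevent this by covering it with windows of width $\eps^{1/2}$, such that a decreasing run inside any window completes a copy of $\sigma$. Destroying a window costs $(\eps^{1/2})^2=\eps$. Each twin pair thus gains a factor $\eps^{1/2}$.

The main difficulty is to show that nothing worse can happen. We cut the permutation into pieces of equal mass whose projections overlap only logarithmically, by the reweighting method of Chazelle and Welzl~\cite{CW}, and choose a random point in each piece. We then discard points at random, with a higher probability when they are nearly aligned with another chosen point. This exactly pays for the loss that occurs when a twin pair must fit into a narrow gap.

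\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} reduces removal to an approximation problem for measures. Section~\ref{sec:unmixed} proves Theorem~\ref{thm:unmixed}. The lower bounds on $\delta_\sigma$ in Theorems~\ref{thm:mixed} and~\ref{thm:worst} are proved in Section~\ref{sec:removal}, and the constructions are given in Section~\ref{sec:constructions}.

\section{Definitions and preliminaries}\label{sec:prelim}

We identify a finite planar set with distinct $x$-coordinates and distinct $y$-coordinates with the permutation that it induces. Both $\|\cdot\|$ and $\dist$ refer to the maximum norm. Logarithms are natural, and we omit rounding in sample sizes. Reflections of the square preserve $\rho_{\mathrm{EMD}}$, so they preserve $\delta_\sigma$.

\begin{definition}
A subset of a point set is a \emph{block} if no other point lies between two of its points in either coordinate. A \emph{run} is a monotone block, and its \emph{orientation} is increasing or decreasing. To \emph{inflate} a point is to replace it by a run. A permutation of length at least four is \emph{simple} if its only nonempty blocks are the singletons and the whole set.
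\end{definition}

A $\sigma$-copy meets any run of the ambient set in a run of $\sigma$, and a run of $\sigma$ with $L\ge1$ entries contains $L-1$ twin pairs. We also use the Erd\H{o}s--Szekeres theorem: any $k^2$ points contain $k$ points forming a monotone set.

\begin{fact}[Marcus and Tardos~\cite{MT}]\label{fact:MT}
There is a constant $c_\sigma$ such that a $\sigma$-free set meets at most $c_\sigma M$ cells of any grid with at most $M$ rows and $M$ columns. In particular, for $0<t\le4$, a $\sigma$-free subset of $[-1,3]^2$ whose points are more than $t$ apart has at most $C/t$ points.
\end{fact}

A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Let $t(\sigma,\mu)$ be the probability that $k$ independent points from $\mu$ form $\sigma$. For $\pi\in S_n$, let $\mu_\pi$ be uniform on the union of the squares of side $1/n$ with upper right corners $(i/n,\pi(i)/n)$. Then
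\[
t(\sigma,\mu_\pi)\le k!\,n^{-k}N_\sigma(\pi)+k^2/n .
\]

\begin{definition}
A finite nonempty set $K\subset\RR^2$ with distinct coordinates is \emph{safe} if its points can be assigned orientations such that every inflation by runs of these orientations is $\sigma$-free. Put
\[
D(\mu)=\inf_{K\text{ safe}}\int\dist(p,K)\,d\mu(p).
\]
\end{definition}

If $\sigma$ is unmixed, then every $\sigma$-free set is safe: use an orientation that no twin pair of $\sigma$ has.

\begin{lemma}\label{lem:round}
If $\pi\in S_n$ is $\eps$-far, then $\eps\le16(D(\mu_\pi)+1/n)$. Consequently, if $t(\sigma,\mu)\le\eta$ implies $D(\mu)\le\eps/32$ for all permutons $\mu$, then $\delta_\sigma(\eps)\ge\eta/k!$.
\end{lemma}

\begin{proof}
Let $K$ be safe, and put $d=\int\dist(p,K)\,d\mu_\pi$. Move each point $(i/n,\pi(i)/n)$ to a nearest point of $K$. The total $L_1$ cost is at most $2n(d+1/n)$. At arbitrarily small cost, spread the points at each destination into a run of the assigned orientation. The resulting set is $\sigma$-free.

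Now replace each coordinate by its rank divided by $n$. The order-preserving matching is optimal on a line, so this step costs no more than the preceding ones. Hence $\eps\le4n^2(d+1/n)/\binom n2\le16(d+1/n)$. The second assertion follows by letting $n\to\infty$.
\end{proof}

In the constructions, the \emph{displacement} of an entry is its term in the sum defining $\rho_{\mathrm{EMD}}$. If $g$ entries lie between two given entries in position, or in value, then these two keep their order in that coordinate whenever their displacements sum to at most $g$. Since $\delta_\sigma$ is nondecreasing, it suffices to give constructions for a sequence of values $\eps\to0$ with bounded consecutive ratios, and for infinitely many $n$ at each value.

\section{Unmixed patterns}\label{sec:unmixed}

In this section we prove Theorem~\ref{thm:unmixed}. By symmetry, assume that $\sigma$ has no increasing twin pair.

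\subsection[Patterns outside E]{$\sigma\notin\cE$}

\begin{lemma}\label{lem:greedy}
If $\sigma$ is unmixed and $t(\sigma,\mu)\le\delta$, where $0<\delta\le1$, then $D(\mu)\lesssim\delta^{1/k}$.
\end{lemma}

\begin{proof}
Draw $p_1,p_2,\ldots$ independently from $\mu$. Starting from the empty set, accept $p_i$ if it creates no $\sigma$-copy with the points accepted so far. Let $K_i$ be the accepted set after $i$ steps, and let $f_i(t)=\PP(\dist(p_{i+1},K_i)>t)$. This is nonincreasing in $i$.

Fix $0<t\le1$. By Fact~\ref{fact:MT}, at most $C/t$ points are ever accepted at distance greater than $t$ from all earlier accepted points. The probability that $p_{i+1}$ is rejected is at most $i^{k-1}\delta$. Therefore
\[
Nf_N(t)\le\sum_{i<N}f_i(t)\le C/t+N^k\delta .
\]
Taking $N=\lceil(\delta t)^{-1/k}\rceil$ gives $\lim_if_i(t)\lesssim\delta^{1/k}t^{1/k-1}$. Each $K_i$ with $i\ge1$ is safe, so $D(\mu)\le\lim_i\int_0^1f_i(t)\,dt\lesssim\delta^{1/k}$.
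\end{proof}

Lemmas~\ref{lem:round} and~\ref{lem:greedy} give $\delta_\sigma(\eps)\gtrsim\eps^k$. For the reverse inequality we use the following consequence of~\cite[Theorem~4.1]{LSW}: if $\sigma\notin\cE$, then some permutation $H$ contains exactly one $\sigma$-copy, and no two entries of this copy are adjacent in position or in value.

\begin{construction}
Inflate the $k$ entries of the copy into increasing runs of length $T$, and all other entries of $H$ into increasing runs of length $MT$.
\end{construction}

The result has length $n\asymp MT$. A $\sigma$-copy uses at most one entry of each run, so there are exactly $T^k\asymp M^{-k}n^k$ copies. If a matching has total displacement below $MT^2/2$, then each of the $k$ short runs has an entry with displacement below $MT/2$, and these entries still form $\sigma$. The permutation is therefore $(c/M)$-far, and $\delta_\sigma(\eps)\lesssim\eps^k$.

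\subsection[Patterns 12 and 21]{$\sigma\in\{(12),(21)\}$}

The Diaconis--Graham inequality~\cite{DG} states that $\sum_i|\pi(i)-i|\le2N_{(21)}(\pi)$. Hence $\delta_{(21)}(\eps)\gtrsim\eps$. Conversely, let $n=MT$ with $M\ge2$, and take $\pi=(T+1,\ldots,n,1,\ldots,T)$. It has at most $n^2/M$ inversions. Each of its last $T$ entries is at $L_1$ distance at least $n/2$ from the diagonal, so $\pi$ is $(1/M)$-far.

\subsection[Patterns 132, 213, 231, 312]{$\sigma\in\{(132),(213),(231),(312)\}$}

Take $\sigma=(132)$. Intervals $[s,e]$ and $[s',e']$ \emph{cross} if $s<s'<e<e'$ or $s'<s<e'<e$. We use a form of the classical correspondence between $(132)$-free permutations and noncrossing families. Its proof is immediate from the definitions.

\begin{fact}\label{fact:chords}
Let $X$ be strictly increasing and $Y$ strictly decreasing. Represent each member $[s,e]$ of a family of intervals with distinct endpoints by the point $(X(e),Y(s))$. Three points form $(132)$ exactly when two of the intervals cross and both contain the third.
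\end{fact}

\begin{lemma}\label{lem:uncross}
Let $I_1,\ldots,I_N$ be closed intervals and let $r_1,\ldots,r_N\ge0$. Suppose that $|I_i\cap I_j|\le r_i$ whenever $j<i$ and $I_j$ crosses $I_i$. Then there are pairwise noncrossing closed intervals $J_i\subseteq I_i$ whose endpoints are within $r_i$ of the corresponding endpoints of $I_i$.
\end{lemma}

\begin{proof}
If $|I_i|\le2r_i$, let $J_i$ be the midpoint of $I_i$. It crosses nothing, so we discard such indices. For the others write $I_i=[s_i,e_i]$ and $C_i=(s_i+r_i,e_i-r_i)$. We proceed in increasing order of $i$. Let $E_i$ consist of $s_i$, $e_i$ and the endpoints of all $J_j$ with $j<i$ and $J_j\not\subseteq I_i$. We show that $E_i$ misses $C_i$, and we define $J_i$ to be the closure of the component of $\RR\setminus E_i$ containing $C_i$.

Suppose that some $J_j\not\subseteq I_i$ has an endpoint $p\in C_i$, and take $j$ minimal. The interval $I_j$ contains $p$ and is not contained in $I_i$. It cannot cross $I_i$, since their overlap would exceed $r_i$. Thus $I_j\supseteq I_i$, and $p$ is interior to $I_j$. By the definition of $J_j$, the point $p$ is an endpoint of an earlier $J_l\not\subseteq I_j$. This contradicts minimality.

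It remains to check that no $J_j$ with $j<i$ crosses $J_i$. If $J_j\not\subseteq I_i$, it has no endpoint interior to $J_i$. If $J_j\subseteq I_i$ crosses $J_i$, then an endpoint of $J_i$ is interior to $J_j$, and so is an endpoint of some $J_l\not\subseteq I_i$ with $l<i$. But then $J_l$ crosses $J_j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:132}
If $t((132),\mu)\le\delta$, then $D(\mu)\lesssim N\delta+(\log N)/N$ for every integer $N\ge2$.
\end{lemma}

\begin{proof}
Put $\lambda=1/N$ and $F(x,y)=\mu((-\infty,x]\times(-\infty,y])$. Let $\Gamma(s)=(X(s),Y(s))$ be the highest point of the line $x-y=s$ at which $F\le\lambda$. Then $F(\Gamma(s))=\lambda$, and no point of $\Gamma$ is strictly southwest of another. So $X$ is nondecreasing and $Y$ is nonincreasing. Both are $1$-Lipschitz, since $X(s)-Y(s)=s$.

We assign an interval $I(p)=[s_p,e_p]\subseteq[-1,1]$ to each point $p\in[0,1]^2$. If $F(p)>\lambda$, call $p$ \emph{high}, define $s_p<e_p$ by $p=(X(e_p),Y(s_p))$, and put $d(p)=0$. The parameters exist because both coordinates of $p$ exceed $\lambda$, and they are unique for almost every $p$. If $F(p)\le\lambda$, put $s_p=e_p=p_x-p_y$ and $d(p)=\|p-\Gamma(s_p)\|$.

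The points with $d(p)>t$ and $s_p\in[s,s+t]$ lie southwest of $\Gamma(s)$, so they have mass at most $\lambda$. Thus $\mu\{d>t\}\lesssim\lambda/t$, and
\begin{equation}\label{eq:d}
\int d(p)\,d\mu(p)\lesssim(\log N)/N .
\end{equation}

For high $p$, set
\[
U(p)=\mu\{z:X(s_p)<z_x<p_x,\ z_y>p_y\},\qquad
V(p)=\mu\{z:z_x>p_x,\ Y(e_p)<z_y<p_y\}.
\]
Let $W=U+V$ at high points and $W=0$ elsewhere. A point counted by $U(p)$ forms $(132)$ with $p$ and any point southwest of $\Gamma(s_p)$. The same holds for $V(p)$ and $\Gamma(e_p)$. Hence $\int W\,d\mu\le2\delta/\lambda$. For a decreasing pair $b,c$ with $b$ on the left, put $\Phi(b,c)=\Phi(c,b)=F(b_x,c_y)$, and let $\Phi=0$ on increasing pairs. Then $\iint\Phi\,d\mu\,d\mu\le\delta$.

Suppose that $s_b<s_c<e_b<e_c$. Then $b,c$ are high and form a decreasing pair, and
\[
e_b-s_c=\bigl(b_x-X(s_c)\bigr)+\bigl(c_y-Y(e_b)\bigr).
\]
The first term is the mass of the strip $X(s_c)<x<b_x$. Splitting this strip at height $c_y$ bounds it by $\Phi(b,c)+U(c)$. Likewise the second term is at most $\Phi(b,c)+V(b)$. So crossing intervals satisfy
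\begin{equation}\label{eq:overlap}
|I(b)\cap I(c)|\le2\Phi(b,c)+W(b)+W(c).
\end{equation}

Draw $p_1,\ldots,p_N$ independently from $\mu$, and put
\[
r_i=2W(p_i)+2\max_{j\ne i}\Phi(p_i,p_j),\qquad h_i=r_i+d(p_i).
\]
By \eqref{eq:d} and the bounds on $W$ and $\Phi$, we have $\EE h_i\lesssim N\delta+(\log N)/N$. By \eqref{eq:overlap}, Lemma~\ref{lem:uncross} applies to the intervals $I(p_i)$ listed in increasing order of $W$. Perturb the resulting intervals so that they are nested or disjoint with distinct endpoints, and perturb $X,Y$ to be strictly monotone. Fact~\ref{fact:chords} gives a $(132)$-free, hence safe, set $\{\tilde p_1,\ldots,\tilde p_N\}\subset[-1,3]^2$ with $\|\tilde p_i-p_i\|\le h_i$, up to an arbitrarily small error that we suppress.

The same procedure can be applied to the sample without $p_i$. This does not increase any $h_j$, and the set obtained is independent of $p_i$. Therefore, for each $i$,
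\[
D(\mu)\le\EE\min_{j\ne i}\bigl(\|p_i-p_j\|+h_j\bigr).
\]
Let $\tilde p_{j(i)}$ be a Euclidean nearest neighbor of $\tilde p_i$ in the full set. The minimum above is at most $h_i+2h_{j(i)}+\|\tilde p_i-\tilde p_{j(i)}\|$. Each point in the plane is a nearest neighbor of at most six others. Moreover, as in~\cite{BKO}, Fact~\ref{fact:MT} gives
\[
\sum_i\|\tilde p_i-\tilde p_{j(i)}\|\lesssim\int_0^4\min\{N,1/t\}\,dt\lesssim\log N .
\]
Summing over $i$ yields $ND(\mu)\le13\sum_i\EE h_i+C\log N$, as required.
\end{proof}

Take $N=\lceil C\eps^{-1}\log(1/\eps)\rceil$ and $\delta=c\eps/N$. Lemma~\ref{lem:round} then gives $\delta_{(132)}(\eps)\gtrsim\eps^2/\log(1/\eps)$. The matching example has an obstacle at every scale.

\begin{construction}
Fix $J\ge2$. For each triadic interval $Q\subseteq[0,1]$ of length $3^{-j}$, where $0\le j<J$, let $B_Q$ be its first two thirds and $C_Q$ its last two thirds. These intervals have \emph{level} $j$. Add the $3^J$ triadic intervals of length $3^{-J}$, which have level $J$ and are called \emph{base intervals}. Shorten each interval of level $j$ by $(j+1)\gamma$ at both ends, where $\gamma>0$ is tiny. Represent $[s,e]$ by $(e,-s)$, and inflate every point into an increasing run of length $T$.
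\end{construction}

The result has length $n\asymp3^JT$. The only crossing pairs are $B_Q,C_Q$. If these have level $j$, then fewer than $2\cdot3^{J-j-1}$ intervals lie in both. By Fact~\ref{fact:chords}, there are at most $J3^JT^3\lesssim J9^{-J}n^3$ copies.

Consider a matching to a $(132)$-free permutation, and let $T\Delta(I)$ be the least displacement in the run of $I$. Let $B_Q,C_Q$ have level $j\le J-2$, and put $M=3^{J-j-2}$. The middle ninth of $Q$ contains $M$ base intervals $I$. For each of them, the runs of $I,B_Q,C_Q$ form $(132)$ and are pairwise separated by at least $M$ runs in both coordinates. Hence
\[
\Delta(I)+\Delta(B_Q)+\Delta(C_Q)\ge M .
\]
Average over $I$ and sum over $Q$. Every interval receives a coefficient of at most $\sum_{i\ge0}3^{-i}=3/2$, while the right-hand sides sum to $(J-1)3^{J-2}$. The total displacement is thus $\gtrsim J3^JT^2\asymp J3^{-J}n^2$. With $\eps\asymp J3^{-J}$, the density of copies is $\lesssim\eps^2/\log(1/\eps)$. This completes the proof of Theorem~\ref{thm:unmixed}.

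\section{Mixed patterns: removal}\label{sec:removal}

\begin{definition}\label{def:scattered}
A \emph{neighbor} of a twin pair is an entry that comes immediately before or after the pair, in position or in value. A pattern is \emph{scattered} if no neighbor belongs to a twin pair, and no entry is a neighbor twice, whether of two pairs or of one pair in both coordinates.
\end{definition}

In a scattered pattern the twin pairs are disjoint. Say that $\mu$ has property $\mathsf H(s)$ if $s$ independent points from $\mu$ are $\sigma$-free with probability at least $1/4$. This property passes to smaller $s$, and it holds whenever $t(\sigma,\mu)\le s^{-k}$.

\begin{theorem}\label{thm:approx}
For every $\sigma\in S_k$ there is $C$ such that the following holds when $N$ is a sufficiently large power of $4$. We have $D(\mu)\lesssim(\log^3N)/N$ under each of these hypotheses:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
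\item $\mu$ has property $\mathsf H(N^{3/2}\log^2N)$;
\item $t(\sigma,\mu)\le N^{-k-\tau}\log^{-C}N$;
\item $\sigma$ is scattered and $t(\sigma,\mu)\le N^{-k-\tau/2}\log^{-C}N$.
\end{enumerate}
\end{theorem}

Throughout this section we assume $\mathsf H(N\log^2N)$, which follows from each of the three hypotheses. Put $\theta=N^{-1/2}$, and fix an integer $A\ge\max\{4c_\sigma,33\}$.

\subsection{Pieces with small overlap}

\begin{lemma}\label{lem:heavy}
Assume $\mathsf H(s)$. Let $\mu'\le\mu$ be a measure that gives total mass at least $AM/s$ to the cells of a grid with at most $M$ rows and $M$ columns. Then some cell has $\mu'$-mass at least $1/s$.
\end{lemma}

\begin{proof}
Suppose not. A cell of $\mu'$-mass $w<1/s$ is hit by a sample of $s$ points with probability at least $sw/2$. So the number $Z$ of cells hit has $\EE Z\ge AM/2\ge2c_\sigma M$. The events that different cells are hit are negatively correlated, so $\operatorname{Var}Z\le\EE Z$. By Chebyshev's inequality, $\PP(Z\le c_\sigma M)\le4/\EE Z<1/4$. By Fact~\ref{fact:MT}, this contradicts $\mathsf H(s)$.
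\end{proof}

\begin{lemma}\label{lem:pieces}
There are probability measures $\nu_1,\ldots,\nu_m$ on rectangles $R_i=I_i\times J_i\subseteq[0,1]^2$, where $N-A-2\le m\le N$, such that $\sum_i\nu_i\le N\mu$. Every real number lies in at most $\Lambda$ of the $I_i$ and at most $\Lambda$ of the $J_i$, where $1\le\Lambda\lesssim\log N$.
\end{lemma}

\begin{proof}
Divide each axis into $N$ equal half-open intervals, each initially of weight one. We remove pieces of mass $1/N$ from $\mu$ one at a time. Suppose that mass $\ell/N$ remains, with $\ell\ge A+2$, and put $M=\lfloor\ell/(A+2)\rfloor$.

On each axis, set aside at most $M-1$ of the $N$ intervals so that the others form at most $M$ contiguous groups, each carrying at most a $1/M$ fraction of the total weight. The groups define a grid whose cells contain remaining mass at least $(\ell-2M)/N\ge AM/N$. By Lemma~\ref{lem:heavy}, one cell $R_i=I_i\times J_i$ contains remaining mass at least $1/N$. Remove a measure $\nu_i/N$ of mass $1/N$ from this cell, and double the weights within $I_i$ and within $J_i$.

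This step multiplies the total weight on each axis by at most $1+1/M\le1+C/\ell$. The final total is therefore at most $N^{C}$, so no weight is doubled more than $C\log N$ times.
\end{proof}

We will keep a random collection of pieces and choose one point in each. The next lemma states what is required of this collection.

\begin{lemma}\label{lem:cost}
Let $\cK\subseteq[m]$ be a random set such that
\begin{equation}\label{eq:hit}
\PP(\cK\cap G=\varnothing)\lesssim\frac{\log^2N}{|G|}\qquad\text{for every nonempty }G\subseteq[m].
\end{equation}
With probability at least $9/10$, every set $K$ that meets all $R_j$ with $j\in\cK$ is nonempty and satisfies $\int\dist(p,K)\,d\mu\lesssim(\log^3N)/N$.
\end{lemma}

\begin{proof}
A sample of $N\log^2N$ points meets every $R_i$ with probability $1-o(1)$. So we can fix points $z_i\in R_i$ forming a $\sigma$-free set.

Let $1/N\le t\le1$. Since $\sum_i(|I_i|+|J_i|)\le2\Lambda$, at most $2\Lambda/t$ rectangles have diameter greater than $t$. Group the other indices $i$ according to the cell containing $z_i$ in a square grid of mesh $t$. By Fact~\ref{fact:MT}, there are at most $C/t$ groups. If a group meets $\cK$, then all of its rectangles lie within distance $3t$ of $K$. Thus
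\[
\mu\{p:\dist(p,K)>3t\}\le\frac{A+2}N+\frac{2\Lambda}{tN}+\sum_{\text{groups }G:\ G\cap\cK=\varnothing}\frac{|G|}N .
\]
By \eqref{eq:hit}, the right-hand side has expectation $\lesssim(\log^2N)/(tN)$. Integrate over $t$ and apply Markov's inequality. Here we use the convention $\dist(p,\varnothing)=1$, so the resulting bound also forces $K\ne\varnothing$.
\end{proof}

\subsection{Random anchors}

A \emph{scale} is a power of $1/2$ in $[\theta,1]$. For each $i$ and each scale $a$, partition $I_i$ into $1/a$ intervals of equal measure, where the measure is the average of the $x$-marginal of $\nu_i$ and the uniform distribution on $I_i$. These partitions are nested. Each part has length at most $2a$ and marginal $\nu_i$-mass at most $2a$. Partition $J_i$ in the same way. For scales $a,b$, this divides $R_i$ into $1/(ab)$ rectangles, called \emph{$(a,b)$-cells}.

Choose \emph{anchors} $p_i$ from $\nu_i$ independently. Let $Q_i(a,b)$ be the $(a,b)$-cell containing $p_i$. Let $X_i(a)$ be the union of the vertical strip and the horizontal strip spanned by $Q_i(a,a)$. For every fixed point $z$,
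\begin{equation}\label{eq:cross}
\sum_i\PP\bigl(z\in X_i(a)\bigr)\le4a\Lambda,
\qquad\text{and always}\qquad\mu\bigl(X_i(a)\bigr)\le4a .
\end{equation}
Let $\psi_j$ be the largest scale $a$ such that $p_j\notin X_i(a)$ for all $i\ne j$. Put $\psi_j=0$ if there is no such scale.

\begin{lemma}\label{lem:moment}
For every scale $a$ we have $\PP(\psi_j<a)\le4a\Lambda$. If $G\subseteq[m]$ has size $g\ge1$ and $Z$ is the fraction of $j\in G$ with $\psi_j=0$, then $\EE Z^2\lesssim\Lambda^2/g$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:cross} by conditioning on $p_j$. For the second, write $X_i=X_i(\theta)$ and choose $j,j'\in G$ uniformly and independently. Then $\EE Z^2=\PP(\psi_j=\psi_{j'}=0)$, and this event implies one of the following.
\begin{enumerate}[leftmargin=2em]
\item We have $j=j'$, $p_j\in X_{j'}$ or $p_{j'}\in X_j$. Every point lies in at most $2\Lambda$ of the sets $X_i$, so this has probability at most $(1+4\Lambda)/g$.
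\item We have $j\ne j'$, $p_j\in X_i$ and $p_{j'}\in X_{i'}$ for distinct $i,i'\notin\{j,j'\}$. Conditioning on $p_j$ and $p_{j'}$ and using \eqref{eq:cross} bounds the probability by $(4\theta\Lambda)^2=16\Lambda^2/N\le16\Lambda^2/g$.
\item We have $j\ne j'$ and $p_j,p_{j'}\in X_i$ for some $i\notin\{j,j'\}$. Given $j$, $p_j$ and $p_i$, the probability that $j'\notin\{i,j\}$ and $p_{j'}\in X_i$ is at most $g^{-1}\sum_l\nu_l(X_i)\le4\theta N/g$. Summing over $i$ gives at most $4\theta\Lambda\cdot4\theta N/g=16\Lambda/g$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Arbitrary patterns}

\begin{proof}[Proof of Theorem~\ref{thm:approx} under \textup{(a)} or \textup{(b)}]
Write $Q_j=Q_j(\theta,\theta)$. Put $w=\theta/(10A)$ in case (a), and $w=\theta^2/10$ in case (b). Call $j$ \emph{heavy} if $\nu_j(Q_j)\ge w$. These events are independent, and each fails with probability at most $1/10$. In case (b), this holds because there are $\theta^{-2}$ cells. In case (a), we could otherwise apply Lemma~\ref{lem:heavy}, with $s=N/w$ and $M=1/\theta$, to the restriction of $\nu_j/N$ to the cells of $\nu_j$-mass below $w$, and obtain a contradiction.

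For each $j$, draw a \emph{cluster} of $k^2$ independent points from $\nu_j$ conditioned on $Q_j$. Put $j$ in $\cK$ if it is heavy and its cluster avoids $X_i(\theta)$ for all $i\ne j$.

For fixed $r$, the $r$th points of the clusters have the same joint law as the anchors and determine the same cells $Q_j$. So Lemma~\ref{lem:moment} applies to them. If $\cK$ misses $G$, then either half of the indices in $G$ are not heavy, or, for some $r$, at least $|G|/(2k^2)$ of them have their $r$th point in the strips of another index. Chebyshev's inequality and Lemma~\ref{lem:moment} give \eqref{eq:hit}.

The clusters indexed by $\cK$ are blocks of their union. Choose a monotone set of $k$ points in each, and let $S$ be the union of these runs. If $S$ is $\sigma$-free, then one point from each run, with the orientation of that run, gives a safe set. Indeed, a $\sigma$-copy in an inflation uses at most $k$ points of each run, so it would also occur in $S$. By Lemma~\ref{lem:cost}, it remains to show that $S$ is $\sigma$-free with probability greater than $1/10$.

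In case (a), condition on the cells $Q_j$. Generate $N^{3/2}\log^2N$ independent points from $\mu$ as follows. Each point receives label $j$ with probability $1/N$ and is then drawn from $\nu_j$; with the remaining probability it is drawn from the rest of $\mu$. For heavy $j$, the number of points with label $j$ in $Q_j$ is binomial with mean at least $(\log^2N)/(10A)$. With probability $1-o(1)$ all these numbers are at least $k^2$, and we may use the first $k^2$ such points as the cluster of $j$. Under this coupling, $S$ is $\sigma$-free with probability at least $1/4-o(1)$.

In case (b), a $\sigma$-copy in $S$ meets each cluster in a run of $\sigma$, so it meets at least $k-\tau$ clusters. On the event that $j$ is heavy, the joint law of any $L$ specified points of its cluster is at most $w^{1-L}\nu_j^{\otimes L}$. Since $\sum_j\nu_j\le N\mu$, the expected number of copies that lie in heavy clusters and meet at least $k-\tau$ of them is $\lesssim w^{-\tau}N^kt(\sigma,\mu)=o(1)$.
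\end{proof}

\subsection{Scattered patterns}

An anchor now has to represent a twin pair in gaps of all shapes at once. Let $\eta=c/\log^4N$. Call $p_i$ \emph{good} if there is an orientation $o$ such that
\begin{equation}\label{eq:good}
\nu_i\{z\in Q_i(a,b):\{p_i,z\}\text{ has orientation }o\}\ge\eta\theta ab\qquad\text{for all scales }a,b.
\end{equation}

\begin{lemma}\label{lem:good}
If $c$ is small enough, each anchor is good with probability at least $9/10$.
\end{lemma}

\begin{proof}
If $p_i$ is not good, then \eqref{eq:good} fails for the increasing orientation at some $(a,b)$, and for the decreasing orientation at some $(a',b')$. There are $O(\log^4N)$ choices of these scales. Fix one, and let $E$ be the set of points at which both failures occur. It suffices to prove $\nu_i(E)\le6\eta$. By symmetry, assume $ab\ge a'b'$.

Call the $(\min\{a,a'\},\min\{b,b'\})$-cells \emph{small}. Within an $(a,b)$-cell they form a grid with at most $1/\theta$ rows and $1/\theta$ columns. This grid splits into at most $2/\theta$ increasing diagonals.

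On a diagonal that meets $E$, take the first small cell that meets $E$, and a point $p\in E$ in it. Almost every point of this cell forms an increasing or a decreasing pair with $p$, so the cell has mass at most $2\eta\theta ab$. All points in later cells of the diagonal form increasing pairs with $p$, so these cells have total mass at most $\eta\theta ab$. Therefore
\[
\nu_i(E)\le\frac1{ab}\cdot\frac2\theta\cdot3\eta\theta ab=6\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx} under \textup{(c)}]
Assign to each good anchor an orientation satisfying \eqref{eq:good}. Given the anchors, put each index $j$ with a good anchor in $\cK$ independently with probability $\psi_j$. Let $K=\{p_j:j\in\cK\}$.

We first verify \eqref{eq:hit} for a set $G$ of size $g$. We may assume $g\ge4\log N$. Let $a$ be the least scale with $a\ge(4\log N)/g$. The probability that $\psi_j<a$ for at least half of the indices in $G$ is $\lesssim(\log^2N)/g$. This follows from the second assertion of Lemma~\ref{lem:moment} if $a=\theta$. If $a>\theta$, then $a<(8\log N)/g$, and it follows from the first assertion. By Lemma~\ref{lem:good} and Chebyshev's inequality, the probability that at least a quarter of the anchors in $G$ are not good is $\lesssim1/g$. Outside these two events, at least $g/4$ indices in $G$ are each kept with probability at least $a$. None is kept with probability at most $e^{-ag/4}\le1/N\le1/g$. This proves \eqref{eq:hit}.

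Suppose that some inflation of $K$ with the assigned orientations contains $\sigma$. The copy meets each run in at most one entry or in a twin pair. Hence there is a set $T$ of twin pairs with the following property. If $\sigma_T$ is obtained by contracting each pair in $T$ to one entry, then $K$ contains a copy of $\sigma_T$ in which each contracted entry has the orientation of its pair. Call such a copy a \emph{witness}.

Fix $T$ and distinct indices $i_v$, one for each entry $v$ of $\sigma_T$. Condition on all anchors. Suppose that the anchors $p_{i_v}$ are good, form $\sigma_T$ with the required orientations, and have $\psi_{i_v}>0$; otherwise they cannot be a witness. They are all kept with probability $\prod_v\psi_{i_v}$.

For $v\in T$, let $a_v$ be the largest scale $a$ for which the vertical strip spanned by $Q_{i_v}(a,a)$ avoids the anchors representing the position neighbors of $v$. It exists because these anchors have $\psi>0$. If $a_v<1$, one of them lies in $X_{i_v}(2a_v)$ and so has $\psi\le a_v$. Define $b_v$ in the same way, using horizontal strips and value neighbors. Since $\sigma$ is scattered, all the neighbors involved are distinct. Thus
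\[
\prod_v\psi_{i_v}\le\prod_{v\in T}a_vb_v .
\]

Now draw an independent point $p'_v$ from $\nu_{i_v}$ for each $v\in T$. By \eqref{eq:good}, with probability at least $\prod_{v\in T}\eta\theta a_vb_v$, every $p'_v$ lies in $Q_{i_v}(a_v,b_v)$ and forms a pair of the required orientation with $p_{i_v}$. On this event $p'_v$ lies between the neighbors of $v$ in both coordinates. No neighbor belongs to $T$, so the $k$ points $p_{i_v},p'_v$ form $\sigma$.

Consequently, the probability that the chosen indices give a witness is at most $(\eta\theta)^{-\tau}$ times the probability that these $k$ independent points form $\sigma$. Summing over $T$ and over the indices, and using $\sum_i\nu_i\le N\mu$, we see that the expected number of witnesses is at most
\[
2^\tau(\eta\theta)^{-\tau}N^kt(\sigma,\mu)=o(1)
\]
when $C$ is large. With probability $1-o(1)$ there is no witness, and Lemma~\ref{lem:cost} completes the proof.
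\end{proof}

\section{Mixed patterns: constructions}\label{sec:constructions}

Let $\beta\in S_m$ and let $Z\subseteq[m]$ be a set of \emph{marked} positions. We refer to an entry of $\beta$ by its position. Put $u=\beta^{-1}(m)$, $b=\beta^{-1}(1)$ and $h=m^{2/3}$.

\begin{definition}\label{def:generic}
The pair $(\beta,Z)$ is \emph{generic} if the following hold.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item We have $1,m\notin Z$ and $|Z|\le m^{1/10}$, and $\beta$ has no monotone subsequence longer than $3\sqrt m$.
\item If the positions of a set of entries form a union of at most four intervals of integers, and so do their values, then the set has size at most $16$ or at least $m-16$.
\item For each $z\in Z$, the entry $z$ is the only one with position within $16$ of $\{1,z,m\}$ and value within $16$ of $\{1,\beta(z),m\}$.
\item The numbers $u,b$ differ by more than $2h$ from each other and from every element of $Z\cup\{1,m\}$. The numbers $\beta(1),\beta(m)$ differ by more than $2h$ from each other and from $1$ and $m$.
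\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:construction}
Let $m$ exceed a suitable absolute constant, let $\beta\in S_m$ be simple, and let $(\beta,Z)$ be generic. Obtain $\sigma\in S_k$ by inflating each marked entry into a run of length at least two, using both orientations. Then $\tau=k-m$ and $\delta_\sigma(\eps)\lesssim\eps^{k+\tau/2}$.

If one of the runs has length $L$, then there are arbitrarily long $\eps$-far permutations in which a random set of entries must have size $\gtrsim\eps^{-3/2+1/(2L)}$ to contain $\sigma$ with probability $2/3$.
\end{theorem}

Since $\beta$ has no twin pair, all twin pairs of $\sigma$ lie within the runs, and $\tau=k-m$. Call the entries of $\sigma$ that arise from the entry $i$ of $\beta$ \emph{part $i$}. For $i\in Z$, let $o(i)$ be the orientation of this part.

\subsection{The underlying point set}

Fix an integer $M\ge2$. We define a point set $H$ with distinct coordinates, whose points are called \emph{atoms}. Let $B=[0,m+1]^2$ and $\gamma=1/(100M)$. The placement of the fillers below adapts the boundary segments of~\cite{LSW}.

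\begin{construction}\label{con:frames}
The set $H$ has three kinds of atoms.

\emph{Sites.} For $i\notin Z$, site $i$ is the single atom $(i,\beta(i))$. For $i\in Z$, site $i$ consists of $M$ \emph{light} atoms with $x$-coordinates $i+4j\gamma$, where $M<j\le2M$. Their heights are within $1/4$ of $\beta(i)$, and they form a monotone sequence whose orientation is opposite to $o(i)$.

\emph{Fillers.} For each $x\in\{\frac12,\frac32,\ldots,m+\frac12\}$, place an atom with this $x$-coordinate above $B$ if $|x-u|>h$, and below $B$ otherwise. For each $y$ in the same set, place an atom at this height to the left of $B$ if $|y-\beta(1)|>h$, and to the right of $B$ otherwise. The fillers on each side of $B$ form an increasing sequence.

\emph{Frames.} For each $i\in Z$, choose $z=z(i)\in Z$ with $o(z)\ne o(i)$. For $1\le j\le3M$, frame $(i,j)$ is a copy of $\beta$ with the entry $z$ deleted. It occupies four narrow columns and four narrow rows, which contain no other atoms of $H$.
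\begin{itemize}[leftmargin=2em]
\item The entries before $z-1$ lie in a column to the left of $B$, and those after $z+1$ lie in a column to the right of $B$. The entries $z-1$ and $z+1$ become atoms $q_j$ and $q'_j$, with $x$-coordinates $i+(4j-3)\gamma$ and $i+(4j+3)\gamma$, each in its own column.
\item The entries of values $\beta(z)-1$ and $\beta(z)+1$ lie in two \emph{near} rows, below and above $B$ respectively. The entries of smaller and of larger values lie in two \emph{far} rows, below and above all near rows of all frames.
\end{itemize}
For fixed $i$, the columns of each kind, and the rows of each kind, are arranged in increasing order of $j$.
\end{construction}

The \emph{window} of frame $(i,j)$ is the open vertical strip between $q_j$ and $q'_j$. Its \emph{hole} is the portion of the window between its two near rows. Consecutive windows overlap, since $q_{j+1}$ lies to the left of $q'_j$. Each window contains at most one light atom. Its other atoms are among $q'_{j-1}$ and $q_{j+1}$, and these lie in far rows because $\beta$ has no twin pair. Hence a hole contains at most one atom, and that atom is light.

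\begin{claim}\label{clm:types}
Every $\beta$-copy in $H$ has one of two forms:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item each entry $i$ is represented by an atom of site $i$;
\item the copy is a frame together with the light atom in its hole, which represents the deleted entry.
\end{enumerate}
\end{claim}

\begin{proof}
Call the points of the copy \emph{legs}. The columns and rows of a frame contain no other atoms. So by (G2), each frame contains at most $16$ legs or at least $m-16$ legs.

Suppose first that a frame with deleted entry $z$ contains at least $m-16$ legs. Let a leg outside the frame represent the entry $v$. The number of atoms of the frame to its left is one of $0,z-2,z-1,z,m-1$. At most $15$ atoms of the frame are unused, and at most $15$ other legs are outside it. Thus $v$ is within $16$ of $\{1,z,m\}$. In the same way, $\beta(v)$ is within $16$ of $\{1,\beta(z),m\}$. By (G3), $v=z$. The other $m-1$ legs therefore fill the frame, and this leg lies in its hole. This is form (ii).

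Now suppose that every frame contains at most $16$ legs. Fix $i\in Z$, a kind of column and a kind of row. The corresponding rectangles of the $3M$ frames form an increasing sequence, so by (G1) at most $3\sqrt m$ of them contain legs. The fillers form four monotone sequences, and every site is monotone. By (G1) again, $O(m^{3/5})$ legs lie outside the unmarked sites, with an absolute implied constant.

Each unmarked site contains at most one leg, so all but $O(m^{3/5})$ sites contain exactly one. Hence the leg representing $v$ has $v+O(m^{3/5})$ sites to its left. If $v$ differs from $1$ and $m$ by more than $2h$, then the $x$-coordinate of this leg is within $h/2$ of $v$. The analogous statement holds for heights.

In particular, the highest leg has $x$-coordinate within $h/2$ of $u$. By (G4) and the placement of the fillers, no atom above $B$ has such an $x$-coordinate. So no leg lies above $B$. The same argument for the lowest, leftmost and rightmost legs shows that all legs lie in $B$, and hence in the sites. The legs in one site then form a run of $\beta$. Since $\beta$ is simple, there is at most one leg in each site, and the copy has form (i).
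\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}

Let $T$ be large and put $\ell=(2k+1)M^2T$. Obtain $\pi$ by inflating the atoms of $H$ into runs, with the following lengths:
\[
\begin{array}{c|cccc}
\text{atom}&\text{filler}&\text{frame atom}&\text{unmarked site}&\text{light atom}\\\hline
\text{length}&M\ell&\ell&\ell/M&\ell/M^2
\end{array}
\]
The light atoms of site $i$ receive orientation $o(i)$. A frame atom representing a marked entry $v$ receives orientation $o(v)$. All other runs are increasing. Then $\pi$ has length $n\asymp M\ell$, and each site has $\ell/M$ entries.

\begin{claim}\label{clm:count}
In every $\sigma$-copy of $\pi$, each part $i$ lies in the run of a single atom of site $i$. Consequently $N_\sigma(\pi)\lesssim M^{-2k-\tau}n^k$.
\end{claim}

\begin{proof}
Choosing one entry from each part gives a $\beta$-copy. Since $\beta$ is simple, this copy uses $m$ different atoms, so Claim~\ref{clm:types} applies. Changing one chosen entry leaves $m-1$ atoms unchanged. It therefore preserves the form of the copy, and in form (ii) it preserves the frame. So all choices have the same form.

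In form (ii), with frame $(i,j)$, the whole part $z(i)$ would lie in the run of one light atom of site $i$. This is impossible because $o(z(i))\ne o(i)$. Hence part $i$ lies in site $i$ for every $i$. The atoms of a marked site are arranged opposite to $o(i)$, so part $i$ lies in just one of them. A marked part of length $L$ has at most $M(\ell/M^2)^L=(\ell/M)^LM^{1-L}$ placements. Thus $N_\sigma(\pi)\le(\ell/M)^kM^{-\tau}$, and $\ell/M\asymp n/M^2$.
\end{proof}

\begin{claim}\label{clm:far}
The permutation $\pi$ is $(c/M^2)$-far from being $\sigma$-free.
\end{claim}

\begin{proof}
Put $\ell'=\ell/(2k+1)$. Suppose that a matching from $\pi$ to a $\sigma$-free permutation $\pi'$ has total displacement below $(\ell')^2/2\asymp n^2/M^2$.

Divide the run of each frame atom into $2k+1$ consecutive segments of length $\ell'$. From each even-numbered segment, select an entry with displacement below $\ell'/2$. Any two selected entries are separated by a full segment in both coordinates. So all selected entries, in all frames, keep their relative order in $\pi'$. They define windows and holes in $\pi'$, and consecutive windows still overlap.

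Call an entry of a site \emph{slow} if its displacement is below $M\ell/4$. At least half of the entries of each site are slow, since otherwise the total displacement would be at least $\ell^2/8$. Different sites are separated by fillers in both coordinates. So slow entries from different sites keep their relative order.

Fix $i\in Z$. A filler separates site $i$ vertically from every near row. At least $M$ frame atoms separate it horizontally from $q_1$, and at least $M$ separate it from $q'_{3M}$. Therefore every slow entry of site $i$ lies, in $\pi'$, in the hole of one of the $3M$ frames $(i,j)$. Some hole contains at least $\ell/(6M^2)\ge k^2$ of them, and hence contains $k$ slow entries that form a monotone set in $\pi'$.

If this set had orientation $o(z(i))$, then it would form a $\sigma$-copy with the selected entries of that frame. So it has orientation $o(i)$. These monotone sets, for all $i\in Z$, together with one slow entry from each unmarked site, contain a $\sigma$-copy in $\pi'$. This is a contradiction.
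\end{proof}

Taking $\eps\asymp M^{-2}$, the two claims give $\delta_\sigma(\eps)\lesssim\eps^{k+\tau/2}$. If part $i$ has length $L\ge2$, then by Claim~\ref{clm:count} a sample containing $\sigma$ must contain $L$ entries from one light atom of site $i$. For a sample of size $s$, this has probability at most $M(Cs/M^3)^L$. Hence $s\gtrsim M^{3-1/L}$ is necessary. This proves Theorem~\ref{thm:construction}.\qed

\subsection{Proofs of Theorems~\ref{thm:mixed} and~\ref{thm:worst}}

\begin{lemma}\label{lem:typical}
A uniformly random $\sigma\in S_k$ has the following properties with probability $1-o(1)$. It is scattered. Contracting its twin pairs and marking the resulting entries gives a generic pair $(\beta,Z)$ in which $\beta$ is simple and has length at least $k-\log k$.
\end{lemma}

\begin{proof}
The expected number of twin pairs is less than two, so $\tau\le\log k$ with probability $1-o(1)$. A violation of Definition~\ref{def:scattered} specifies the positions and values of $r\le5$ entries in one of $O(k^{r-1})$ ways. So it has probability $O(1/k)$. The expected number of blocks of size between $3$ and $k-1$ is
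\[
\sum_{s=3}^{k-1}(k-s+1)^2\binom ks^{-1}=O(1/k).
\]
When there are no such blocks, $\beta$ is simple.

Next fix $r$, and choose $\beta\in S_m$ and an $r$-set $Z\subseteq[m]$ uniformly and independently. The probability $f_r(m)$ that $(\beta,Z)$ is not generic tends to zero. Indeed, the expected number of monotone subsequences of length $s\ge3\sqrt m$ is at most $2(e^2m/s^2)^s$, which gives (G1). At most $(m+1)^8$ subsets of $[m]$ are unions of at most four intervals, so (G2) fails with probability at most $(m+1)^{16}/\binom m{17}=O(1/m)$. Condition (G3) forbids a bounded number of position--value pairs and fails with probability $O(1/m)$. Condition (G4) fails with probability $O(h/m)$.

Finally, consider the patterns with exactly $a$ increasing and $a'$ decreasing twin pairs, all disjoint. Put $r=a+a'$ and $m=k-r$. Such a pattern is determined by $(\beta,Z)$ and the orientations. So the number of them with a nongeneric contraction is at most
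\[
m!\binom mr\binom ra f_r(m)\le\frac{k!}{a!\,a'!}\,f_r(k-r).
\]
The sum over $a,a'$ is $o(k!)$ by dominated convergence.
\end{proof}

Choose a power of $4$ with $N\asymp\eps^{-1}\log^3(1/\eps)$, large enough that the conclusion of Theorem~\ref{thm:approx} gives $D(\mu)\le\eps/32$.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $\sigma$ be mixed and have the properties in Lemma~\ref{lem:typical}. Theorem~\ref{thm:approx}(c) and Lemma~\ref{lem:round} give the lower bound. Theorem~\ref{thm:construction} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Put $s=N^{3/2}\log^2N$, so that $s\le\eps^{-3/2}\log^7(1/\eps)$ for small $\eps$. Since $t(\sigma,\mu)\le s^{-k}$ implies $\mathsf H(s)$, parts (a) and (b) of Theorem~\ref{thm:approx}, together with Lemma~\ref{lem:round}, give the lower bound on $\delta_\sigma$.

They also show that $\mu_\pi$ fails $\mathsf H(s)$ whenever $\pi$ is $\eps$-far and sufficiently long. As $n\to\infty$, a sample of $s$ points from $\mu_\pi$ falls into distinct squares with probability $1-o(1)$. It then induces the same pattern as a uniformly random set of $s$ entries. Such a set therefore contains $\sigma$ with probability at least $3/4-o(1)$.

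For the converse, note that a proportion $e^{-2}+o(1)$ of all patterns have exactly one twin pair of each kind. By Lemma~\ref{lem:typical}, we may fix a generic pair $(\beta,Z)$ with $|Z|=2$, where $\beta$ is simple and its length $m_0$ is large enough for Theorem~\ref{thm:construction}. Inflate one marked entry into a decreasing run of length two, and the other into an increasing run of length $k-m_0$. The resulting pattern has length $k$ and $\tau=k-m_0$, and Theorem~\ref{thm:construction} gives both remaining assertions.
\end{proof}

\end{document}
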